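\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage[linktocpage=true,colorlinks=true]{hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\tW}{\wt{\mathcal W}}
\newcommand{\tM}{\wt M}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\PH}{\mathrm{PH}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of coherence in isotopy classes]{A short proof of dynamical coherence in isotopy classes of fibered lifted partially hyperbolic diffeomorphisms}
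\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Pi\~neyr\'ua and Sambarino: a diffeomorphism that can be deformed to a \emph{fibered lifted} one through partially hyperbolic systems is \emph{dynamically coherent}. The center-stable leaves are the level sets of a map to the leaf space of the model, and one local argument shows that having such a map is both an open and a closed condition. We also recover their global stability theorem, by a direct construction of the leaf conjugacy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in dynamics is how much of a system survives a large deformation. For Anosov diffeomorphisms of nilmanifolds, the work of Franks \cite{Fr} and Manning \cite{Man} shows that the whole topological dynamics does, since each of them is conjugate to an algebraic model. The stable and unstable foliations are the main tool in that classification.

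A partially hyperbolic diffeomorphism, with splitting $E^s\oplus E^c\oplus E^u$, still has foliations tangent to $E^s$ and $E^u$ \cite{HPS}. It is called \emph{dynamically coherent} when it also preserves foliations tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$. This can fail, both for algebraic systems \cite{Wi,BW} and on $\T^3$ \cite{RRU}. The stability theory of \cite{HPS} gives conditions under which coherence persists, but only for small perturbations.

Fisher, Potrie and Sambarino \cite{FPS}, building on \cite{Po}, proved that coherence holds along every partially hyperbolic deformation of a linear Anosov automorphism of $\T^d$. Pi\~neyr\'ua \cite{Pi} treated nilmanifolds. Results of the same global kind are known for collapsed and for discretized Anosov flows \cite{BFP,Mar}. Pi\~neyr\'ua and Sambarino \cite{PS} then extended \cite{FPS} to a class of models that contains partially hyperbolic toral automorphisms and skew products over them. Roughly, a dynamically coherent $f$ is \emph{fibered lifted} if, in the universal cover,
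\begin{itemize}
\item each center-stable leaf meets each unstable leaf exactly once, and likewise for center-unstable and stable leaves;
\item center leaves are at finite Hausdorff distance from one another, and $f$ acts hyperbolically on the space of center leaves.
\end{itemize}
See Definition \ref{d.fl}. The purpose of this note is to give a simpler proof of their main theorem.

\begin{theoalph}[\cite{PS}]\label{A}
Suppose that $g$ is joined to a fibered lifted partially hyperbolic diffeomorphism $f$ by a $C^1$-continuous path of partially hyperbolic diffeomorphisms whose bundles have constant dimensions. Then $g$ is dynamically coherent.
\end{theoalph}

A \emph{leaf conjugacy} between two dynamically coherent systems is a homeomorphism that carries one center foliation to the other and conjugates the induced maps on center leaves. The second theorem of \cite{PS} follows from the same construction.

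\begin{theoalph}[\cite{PS}]\label{B}
Under the hypotheses of Theorem \ref{A}, $g$ is leaf conjugate to $f$.
\end{theoalph}

The proofs in \cite{FPS,PS} begin with a global semiconjugacy. They follow three properties along the path: the existence of auxiliary foliations almost parallel to those of $f$, properness of the semiconjugacy on strong leaves, and global product structure. Openness and closedness are proved separately, the latter by a covering argument, and the invariant foliations are limits of iterates of the auxiliary ones.

Here we carry along a single object, the map $h_g$ that assigns to a point the center-stable leaf of $f$ shadowing its $g$-orbit. If the level sets of $h_g$ are tangent to $E^{cs}_g$, and $h_g$ is injective on unstable leaves, then these level sets are nearly horizontal at a scale that \emph{does not depend on $g$} locally. For a nearby $g'$, a nested intersection gives $h_{g'}$. A short chord of a level set of $h_{g'}$ cannot point in the unstable direction, since $g'$ would stretch it to that fixed scale. Invariance of domain then turns the level sets of $h_{g'}$ into a foliation. As the scale is uniform, this proves openness and closedness at once. We need no auxiliary foliations, properness, limits of foliations, covering argument, global shadowing lemma or plaque expansiveness.

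Several ingredients are borrowed. The plan of combining a semiconjugacy, its injectivity on strong leaves and connectedness is that of \cite{Po,FPS,PS}, and the surjectivity argument in Proposition \ref{p.cf} adapts one from \cite{FPS}. Obtaining closedness from perturbation neighborhoods of uniform size is an idea of \cite{BFP,Mar}, where it is carried out with graph transforms. The nested intersection is the classical proof of shadowing. Bonatti and Crovisier \cite{BC} used limits of chords to place invariant sets in center manifolds, and our leaf conjugacy uses transverse discs as in \cite{HPS}. What we add is the way these are combined in Theorem \ref{t.crit} and Proposition \ref{p.main}. No result of \cite{FPS,PS,BFP,Mar} is used.

\subsection*{Organization of the paper}
Section \ref{s.prel} collects standard local facts. Section \ref{s.fl} describes the models, defines $h_g$, and restates the theorems in the sharper form given in \cite{PS}. Section \ref{s.int} contains the integrability criterion. Theorem \ref{A} is proved in Section \ref{s.oc} and Theorem \ref{B} in Section \ref{s.lc}.

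\section{Preliminaries}\label{s.prel}

Let $M$ be a closed connected Riemannian manifold, $\tM$ its universal cover and $\Gamma$ the group of deck transformations. Balls $B(x,R)$ are closed. A $C^1$ diffeomorphism $g$ of $M$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TM=E^s_g\oplus E^c_g\oplus E^u_g$ and $n\ge1$ such that unit vectors $v^\sigma\in E^\sigma_g(x)$ at any common point $x$ satisfy
\[
\|Dg^nv^s\|<\|Dg^nv^c\|<\|Dg^nv^u\|,\qquad \|Dg^nv^s\|<1<\|Dg^nv^u\|.
\]
We fix the three dimensions and write $\PH(M)$ for the resulting $C^1$-open set. The bundles depend continuously on $(g,x)$. We put $E^{cs}_g=E^s_g\oplus E^c_g$ and $E^{cu}_g=E^c_g\oplus E^u_g$. (If a strong bundle is zero, the corresponding half of each argument below is vacuous.)

Foliations are continuous, with $C^1$ leaves tangent to a continuous bundle. The strong bundles are tangent to invariant foliations $\cW^s_g$ and $\cW^u_g$ \cite{HPS}. Tildes denote lifts to $\tM$, and $\tW^u_g(x,R)$ is the closed ball for the distance inside the leaf.

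\begin{df}
The map $g$ is \emph{dynamically coherent} if it preserves foliations $\cW^{cs}_g$ and $\cW^{cu}_g$ tangent to $E^{cs}_g$ and $E^{cu}_g$. It then has \emph{global product structure} if every leaf of $\tW^{cs}_g$ meets every leaf of $\tW^u_g$ in exactly one point, and the same is true of $\tW^{cu}_g$ and $\tW^s_g$.
\end{df}

The foliations $\cW^{cs}_g$ and $\cW^{cu}_g$ intersect in the center foliation $\cW^c_g$. Each center-stable leaf is subfoliated by $\cW^c_g$ and $\cW^s_g$ (see \cite{BW}). These are transverse inside the leaf, so any two of its points are joined by a chain of center and stable paths. The same holds for center-unstable leaves.

We also use \emph{invariance of domain}: an injective continuous map between topological manifolds of the same dimension is open \cite[Theorem 2B.3]{Hat}.

Now fix $g_0\in\PH(M)$. By \cite{Gou} we can take $n=1$ for a suitable metric. Making the three bundles orthogonal and then smoothing, we get a smooth metric and $\lambda>1$ such that
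\begin{equation}\label{e.adapted}
\|Dg_0v\|>\lambda\max\big\{1,\|Dg_0|_{E^{cs}_{g_0}(x)}\|\big\}\quad\text{for all unit } v\in E^u_{g_0}(x),
\end{equation}
and likewise for $g_0^{-1}$. Decompose $v\in T_x\tM$ as $v^{cs}+v^u$ along the splitting of $g_0$, and set
\[
|v|=\max\{\|v^{cs}\|,\|v^u\|\},\qquad Q_x(t)=\{v\in T_x\tM:|v|\le t\}.
\]
For small $t$ we identify $Q_x(t)$ with its image under $\exp_x$. A vector $v\neq0$ is \emph{steep} if $\|v^{cs}\|\le\|v^u\|$. Given $r>0$, a \emph{horizontal disc} in $Q_x(4r)$ is the graph of a $\frac14$-Lipschitz map from the $4r$-ball of $E^{cs}_{g_0}(x)$ to the $4r$-ball of $E^u_{g_0}(x)$. \emph{Vertical discs} are defined by exchanging the factors. By the contraction principle, every horizontal disc meets every vertical disc.

The next lemma is the usual local product structure. What matters is that its constants do not depend on the foliation.

\begin{lem}\label{l.local}
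There are $r>0$, $C>1$ and a neighborhood $\cU_0$ of $g_0$ such that each $\exp_x^{-1}$ is $C$-Lipschitz on $B(x,10r)$ for the norm $|\cdot|$, and the following hold for all $g,g'\in\cU_0$, all $x\in\tM$ and every foliation $\cF$ of $\tM$ tangent to $E^{cs}_g$.
\begin{enumerate}
\item Vectors $v\in E^u_g$ satisfy $\|Dg^{-1}v\|\le\lambda^{-1}\|v\|$ and $\|v^{cs}\|\le\frac14\|v^u\|$.
\item If $v\in Q_x(r)$ is steep, then $\tg(\exp_xv)=\exp_{\tg(x)}v_1$, where $v_1$ is steep and $\lambda|v|\le|v_1|\le C|v|$.
\item Each point of $Q_x(2r)$ lies on a horizontal disc contained in a leaf of $\cF$, and on a vertical disc contained in a leaf of $\tW^u_{g'}$.
\item If $d(x,y)\le r/C$, then $\cF(y)$ meets $\tW^u_{g'}(x,Cd(x,y))$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity of the bundles, take $r$ and $\cU_0$ so small that (1) holds and that, throughout each chart $Q_x(5r)$, the planes $E^{cs}_g$ and $E^u_g$ have slope at most $\frac14$ over $E^{cs}_{g_0}(x)$ and $E^u_{g_0}(x)$ respectively. In (2), the ratio $\|v_1-D\tg_xv\|/|v|$ is uniformly as small as we wish when $r$ and $\cU_0$ are small. So (2) follows from the strict inequality \eqref{e.adapted}.

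For (3), note that inside the chart a leaf of $\cF$ projects to $E^{cs}_{g_0}(x)$ by a local diffeomorphism. Starting at the given point, lift the straight segments that end in the $4r$-ball. The lifts have slope at most $\frac14$, so they stay in $Q_x(4r)$, and they exist up to the endpoint because leaves are complete. They sweep out a horizontal disc. The vertical case is the same.

For (4), let $y=\exp_xv$. The horizontal disc through $v$ meets the vertical disc through $0$ at a point $w$ with $\|w^{cs}\|\le\frac14\|w^u\|$ and $\|w^u-v^u\|\le\frac14\|w^{cs}-v^{cs}\|$. Hence $|w|\le\frac43|v|$, and (4) holds after enlarging $C$.
\end{proof}

\section{Fibered lifted partially hyperbolic diffeomorphisms}\label{s.fl}

\subsection{Definitions and quotient dynamics}

Let $F$ be a homeomorphism of a metric space $(X,\dist)$. The \emph{stable set} $W^s(a)$ consists of the points $b$ with $\dist(F^na,F^nb)\to0$ as $n\to+\infty$. The \emph{unstable set} $W^u(a)$ is the stable set for $F^{-1}$. Following \cite{PS}, $F$ is \emph{globally uniformly hyperbolic} if:
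\begin{itemize}
\item for some $N\ge1$, the map $F^N$ contracts distances in every stable set by a factor $\frac12$, and $F^{-N}$ does so in every unstable set;
\item $W^s(a)\cap W^u(b)$ is always a single point $[a,b]$, continuous in $(a,b)$.
\end{itemize}
The definition in \cite{PS} also asks that distinct points of an unstable (stable) set diverge in the future (past). This follows from the first item.

\begin{df}[\cite{PS}]\label{d.fl}
A dynamically coherent $f\in\PH(M)$, with lift $\tf$, is \emph{fibered lifted} if:
\begin{enumerate}
\item[$(H_1)$] $f$ has global product structure;
\item[$(H_2)$] the Hausdorff distance between leaves of $\tW^c_f$ is finite, and the resulting metric $\dist$ on $X=\tM/\tW^c_f$ induces the quotient topology;
\item[$(H_3)$] the map $F$ induced by $\tf$ on $X$ is globally uniformly hyperbolic, and $W^\sigma(p(x))=p(\tW^\sigma_f(x))$ for $\sigma=s,u$, where $p\colon\tM\to X$ is the projection.
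\end{enumerate}
\end{df}

Fix such an $f$ for the rest of the paper. The definition is symmetric under $f\mapsto f^{-1}$, so every statement about center-stable objects has a center-unstable twin. The group $\Gamma$ acts on $X$ by isometries. Both $\Gamma$ and $\tf$ act by homeomorphisms on the leaf spaces
\[
Y^{cs}=\tM/\tW^{cs}_f,\qquad Y^{cu}=\tM/\tW^{cu}_f .
\]

\begin{lem}\label{l.model}
\begin{enumerate}
\item $Y^{cs}$ is a Hausdorff topological manifold of dimension $\dim E^u_f$.
\item The fibers of the natural map $X\to Y^{cs}$ are the stable sets, and the natural map $X\to Y^{cs}\times Y^{cu}$ is a homeomorphism.
\item For each $K$, the function $\dist(p(x),p(y))$ is bounded on $\{d(x,y)\le K\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By $(H_1)$, an unstable leaf projects bijectively onto $Y^{cs}$. This projection is continuous, and it is open because the saturation of an open subset of a transversal is open.

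(2) By $(H_3)$, the stable set of $p(x)$ does not change when $x$ moves along center or stable paths. So $p(\tW^{cs}_f(x))\subset W^s(p(x))$, and the reverse inclusion is also given by $(H_3)$. By (1) there are continuous sections $\tau\colon Y^{cs}\to\tM$ and $\tau'\colon Y^{cu}\to\tM$. The inverse of the natural map is $(L,L')\mapsto[p\tau(L),p\tau'(L')]$.

(3) The function is continuous and $\Gamma$-invariant, and the set is compact modulo $\Gamma$.
\end{proof}

\subsection{Shadowing leaves}

Let $\cP$ be the set of lifts $\tg$ of elements of $\PH(M)$ such that $\tg\gamma\tg^{-1}=\tf\gamma\tf^{-1}$ for all $\gamma\in\Gamma$, with the uniform $C^1$ topology. If $\tg\in\cP$, every path in $\PH(M)$ starting at $g$ lifts to a path in $\cP$ starting at $\tg$. Moreover, for each $n$ the function $d(\tg^n(x),\tf^n(x))$ is $\Gamma$-invariant, hence bounded.

Given $\tg\in\cP$, we say that a leaf $L\in Y^{cs}$ \emph{$R$-shadows} $x\in\tM$ if
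\[
\tf^n(L)\cap B(\tg^n(x),R)\neq\emptyset\quad\text{for all } n\ge0 .
\]
It \emph{shadows} $x$ if this holds for some $R$.

\begin{lem}\label{l.unique}
Each point is shadowed by at most one leaf. If there is $R$ such that every $x$ is $R$-shadowed by a leaf $h(x)$, then $h\colon\tM\to Y^{cs}$ is continuous and $\Gamma$-equivariant, and $h\circ\tg=\tf\circ h$.
\end{lem}

\begin{proof}
Suppose that $L$ shadows $x$, and let $z\in L$. Choose $z_k\in\tf^{kN}(L)$ with $z_0=z$ and $d(z_k,\tg^{kN}(x))$ bounded. Since $\tf^N$ is Lipschitz and at bounded distance from $\tg^N$, the distances $d(\tf^N(z_k),z_{k+1})$ are bounded. By Lemma \ref{l.model}(3) there is $K$ with $\dist(F^Np(z_k),p(z_{k+1}))\le K$. The points $F^{kN}p(z)$ and $p(z_k)$ lie in one stable set, so their distance $t_k$ satisfies
\[
t_{k+1}\le\tfrac12t_k+K .
\]
Thus $t_k\le2K$, and $F^{kN}p(z)$ stays at bounded distance from $p(\tg^{kN}(x))$.

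If $L'$ also shadows $x$, use $(H_1)$ to take $z'\in L'\cap\tW^u_f(z)$. By the above, $\dist(F^{kN}p(z),F^{kN}p(z'))$ is bounded. It is also at least $2^k\dist(p(z),p(z'))$, because $p(z')\in W^u(p(z))$. Hence $p(z)=p(z')$ and $L=L'$.

The leaves $\tf(h(x))$ and $\gamma h(x)$ shadow $\tg(x)$ and $\gamma x$ respectively, so uniqueness gives both identities. Finally let $x_k\to x$. For each $n\geq0$, the leaves $\tf^n(h(x_k))$ eventually lie in the projection of $B(\tg^n(x),R+1)$ to $Y^{cs}$, which is compact. So $(h(x_k))$ is relatively compact and each of its accumulation points shadows $x$. Therefore $h(x_k)\to h(x)$.
\end{proof}

The following is the property that we carry along the isotopy. It does not depend on the Riemannian metric.

\begin{df}\label{d.marked}
A lift $\tg\in\cP$ is \emph{$cs$-marked} if there is a map $h^{cs}_g\colon\tM\to Y^{cs}$ such that:
\begin{enumerate}
\item[$(M_1)$] for some $R$, every $x$ is $R$-shadowed by $h^{cs}_g(x)$;
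\item[$(M_2)$] $h^{cs}_g$ is injective on each leaf of $\tW^u_g$;
\item[$(M_3)$] the connected components of the fibers of $h^{cs}_g$ are the leaves of a foliation $\tW^{cs}_g$ tangent to $E^{cs}_g$.
\end{enumerate}
Replacing $\tf,\tg$ by their inverses defines \emph{$cu$-marked} lifts and $h^{cu}_g\colon\tM\to Y^{cu}$. A lift with both properties is \emph{marked}.
\end{df}

By $(H_1)$, the lift $\tf$ is marked by the projections to its leaf spaces. If $\tg$ is marked, then by Lemma \ref{l.unique} both $\tg$ and $\Gamma$ permute the fibers of $h^{cs}_g$ and of $h^{cu}_g$. The two foliations therefore descend to invariant foliations of $M$, and \emph{$g$ is dynamically coherent}.

\subsection{Restatement of the main results}

A dynamically coherent $g$ is \emph{center-fibered} if there are a lift $\tg\in\cP$ and a continuous $\Gamma$-equivariant map $H_g\colon\tM\to X$ with $H_g\circ\tg=F\circ H_g$ whose fibers are the leaves of $\tW^c_g$. For instance $f$ is center-fibered, with $H_f=p$. Let $\PH^0_f(M)$ be the union of those components of $\PH(M)$ that contain a dynamically coherent, center-fibered map with global product structure. In \cite{PS}, Theorems \ref{A} and \ref{B} are given the following sharper forms.

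\begin{thm}\label{t.A}
All elements of $\PH^0_f(M)$ are dynamically coherent and center-fibered, and have global product structure.
\end{thm}

\begin{thm}\label{t.B}
Elements of one component of $\PH^0_f(M)$ are leaf conjugate to each other.
\end{thm}

\begin{rem}
In \cite{PS}, the semiconjugacy $H_g$ is derived beforehand from a shadowing property of $F$ for pseudo-orbits with arbitrarily large jumps. In the proof of that property (Proposition 3.4(5) of the arXiv version), an integer $N$ is chosen in terms of the jumps of a pseudo-orbit of $F^N$, and these jumps themselves depend on $N$. We do not see how to complete this step from Definition \ref{d.fl} alone. Our proof does not need it, because it produces $H_g$ in small steps along the isotopy. By Lemma \ref{l.unique}, a given lift has at most one equivariant continuous semiconjugacy to $F$, so the two constructions agree whenever both apply.
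\end{rem}

\section{An integrability criterion}\label{s.int}

\begin{thm}\label{t.crit}
Let $\tg$ be a lift of $g\in\PH(M)$, let $Y$ be a topological manifold of dimension $\dim E^u_g$, and let $h\colon\tM\to Y$ be a continuous map whose fibers are permuted by $\tg$. Suppose that there is $\theta>0$ such that
\begin{equation}\label{e.cone}
h(\exp_xv)\neq h(x)\quad\text{whenever } 0<\|v\|\le\theta\text{ and }\angle(v,E^u_g(x))\le\theta .
\end{equation}
Then $h$ satisfies $(M_2)$ and $(M_3)$.
\end{thm}

\begin{proof}
Take two distinct points of an unstable leaf. Under backward iteration they approach each other inside their leaf, so the chord joining them becomes short and almost tangent to $E^u_g$. By \eqref{e.cone}, these iterates lie in different fibers, and so do the original points. This is $(M_2)$.

For $z\in\tM$, let $\Sigma(z)\subset T_z\tM$ be the set of limits of vectors $t_k(y_k-x_k)$, computed in a chart, where $t_k>0$, $x_k,y_k\to z$ and $h(x_k)=h(y_k)$. Any $C^1$ map $\phi$ satisfies
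\[
\phi(y_k)-\phi(x_k)=D\phi_z(y_k-x_k)+o(\|y_k-x_k\|).
\]
Hence $\Sigma(z)$ does not depend on the chart, and $D\tg(\Sigma(z))\subset\Sigma(\tg(z))$. Using $\exp_{x_k}^{-1}y_k$ in place of $y_k-x_k$ gives the same limits. So by \eqref{e.cone}, nonzero vectors of $\Sigma$ make an angle at least $\theta$ with $E^u_g$. By domination, the forward iterates of any vector outside $E^{cs}_g$ make an angle with $E^u_g$ that tends to $0$. We conclude that
\begin{equation}\label{e.sigma}
\Sigma(z)\subset E^{cs}_g(z)\quad\text{for all } z\in\tM.
\end{equation}

Fix $z$, and take coordinates $(a,b)\in\R^{cs}\times\R^u$ around it in which $E^{cs}_g(z)=\R^{cs}\times\{0\}$. On a small open neighborhood $O$ of $z$, each plane $E^{cs}_g(w)$ is the graph of a linear map $\ell_w\colon\R^{cs}\to\R^u$. By \eqref{e.sigma}, if $O$ is small enough, any two points of $O$ in the same fiber satisfy $\|b-b'\|\le\|a-a'\|$. Therefore
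\[
\Phi\colon O\to\R^{cs}\times Y,\qquad\Phi(a,b)=(a,h(a,b)),
\]
is injective, and it is open by invariance of domain. After shrinking $O$, it is a homeomorphism onto a product $A\times V$, with $A$ an open ball. Each fiber that meets $O$ then does so in the graph of a $1$-Lipschitz map $\beta\colon A\to\R^u$.

Let $w=(a,\beta(a))$. As $a'\to a$, the vectors $(a'-a,\beta(a')-\beta(a))/\|a'-a\|$ are bounded, and by \eqref{e.sigma} they accumulate only on the graph of $\ell_w$. This says that $\beta$ is differentiable at $a$ with derivative $\ell_w$, which is continuous in $w$. So the maps $\Phi$ are foliation charts whose plaques are $C^1$, tangent to $E^{cs}_g$, and open in the fibers of $h$. This is $(M_3)$.
\end{proof}

\section{Being marked is open and closed}\label{s.oc}

\subsection{Neighborhoods of uniform size}

Fix any $\tg_0\in\cP$, marked or not. We use the metric, the notation and the constants $\lambda,r,C,\cU_0$ that Section \ref{s.prel} attaches to $g_0$.

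\begin{lem}\label{l.flat}
Let $\tg$ be $cs$-marked, with $g\in\cU_0$. If $w,w'\in Q_x(2r)$ lie in the same fiber of $h^{cs}_g$, then
\[
\|(w'-w)^u\|\le\tfrac14\|(w'-w)^{cs}\| .
\]
\end{lem}

\begin{proof}
By Lemma \ref{l.local}(3), there are a horizontal disc through $w'$ in $\tW^{cs}_g(w')$ and a vertical disc through $w$ in $\tW^u_g(w)$. They meet at a point of the fiber of $w$, which is $w$ itself by $(M_2)$. So $w$ and $w'$ lie on one horizontal disc.
\end{proof}

\begin{prop}\label{p.main}
For each $0<\delta\le r/(4C^2)$ there is a neighborhood $\cU$ of $\tg_0$ in $\cP$ with the following property. If some $\tg\in\cU$ is $cs$-marked, then every $\tg'\in\cU$ is $cs$-marked, and
\begin{equation}\label{e.close}
h^{cs}_{g'}(x)\in h^{cs}_g(B(x,\delta))\quad\text{for all } x\in\tM .
\end{equation}
\end{prop}

\begin{proof}
Put $\varepsilon=(1-\lambda^{-1})\delta/C$. Choose $\cU$ to consist of lifts of elements of $\cU_0$, and so small that the inverses of any two of its members are uniformly $\varepsilon$-close. Let $\tg,\tg'\in\cU$, with $\tg$ marked by $h=h^{cs}_g$ and constant $R$ in $(M_1)$.

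\smallskip
\emph{Step 1: construction of $h'=h^{cs}_{g'}$.} Consider the nonempty compact sets
\[
K(x)=h\big(\tW^u_{g'}(x,\delta)\big)\subset Y^{cs}.
\]
We claim that $\tf^{-1}K(\tg'(x))\subset K(x)$. Let $y\in\tW^u_{g'}(\tg'(x),\delta)$. The point $\tg'^{-1}(y)$ lies in $\tW^u_{g'}(x,\delta/\lambda)$ and is $\varepsilon$-close to $\tg^{-1}(y)$. By Lemma \ref{l.local}(4), the leaf $\tW^{cs}_g(\tg^{-1}(y))$ meets
\[
\tW^u_{g'}(x,\delta/\lambda+C\varepsilon)=\tW^u_{g'}(x,\delta).
\]
On this leaf $h$ has the constant value $\tf^{-1}(h(y))$, which proves the claim.

The compact sets $\tf^{-n}K(\tg'^n(x))$, $n\ge0$, therefore decrease. Let $h'(x)$ be a point of their intersection. For each $n$ we have $\tf^n(h'(x))=h(y_n)$ for some $y_n\in B(\tg'^n(x),\delta)$, and the leaf $h(y_n)$ meets $B(y_n,R)$. So $h'$ satisfies $(M_1)$ for $\tg'$, with constant $R+\delta$, and it satisfies \eqref{e.close}. By Lemma \ref{l.unique}, $h'$ is continuous and $h'\circ\tg'=\tf\circ h'$.

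\smallskip
\emph{Step 2: the fibers of $h'$ have no short steep chords.} Suppose that $h'(x)=h'(y)$, where $y=\exp_xv$ and $v\in Q_x(r)$ is steep. Applying $\tg'$ to both points keeps them in a common fiber. By Lemma \ref{l.local}(2), after doing so finitely many times we may assume that
\[
r/C<|v|\le r .
\]
By \eqref{e.close}, there are points $w$ and $w'$, within distance $\delta$ of $x$ and $y$ respectively, with $h(w)=h'(x)=h'(y)=h(w')$. In the chart at $x$ they satisfy $|w|\le C\delta$ and $|w'-v|\le C\delta$, so both lie in $Q_x(2r)$. Since $v$ is steep, Lemma \ref{l.flat} gives
\[
|v|-2C\delta\le\|(w'-w)^u\|\le\tfrac14\|(w'-w)^{cs}\|\le\tfrac14(|v|+2C\delta).
\]
Hence $|v|\le4C\delta\le r/C$, a contradiction.

\smallskip
By Lemma \ref{l.local}(1), nonzero vectors that make a small enough angle with $E^u_{g'}$ are steep. So $h'$ satisfies \eqref{e.cone} for $g'$, and Theorem \ref{t.crit} gives $(M_2)$ and $(M_3)$.
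\end{proof}

\subsection{Proof of Theorem \ref{A}}

By Proposition \ref{p.main}, each point of $\cP$ has a neighborhood in which either all lifts are $cs$-marked or none is. The same holds for $cu$-marked lifts. Thus the marked lifts form an open and closed subset of $\cP$. The given path lifts to a path in $\cP$ from $\tf$ to a lift $\tg$ of $g$. Since $\tf$ is marked, so is $\tg$, and $g$ is dynamically coherent. \qed

\subsection{Proof of Theorem \ref{t.A}}

We identify $X$ with $Y^{cs}\times Y^{cu}$ by Lemma \ref{l.model}(2). Components of $\PH(M)$ are path connected, and being marked is open and closed. So Theorem \ref{t.A} is a consequence of the following equivalence.

\begin{prop}\label{p.cf}
A map $g\in\PH(M)$ has a marked lift if and only if it is dynamically coherent, center-fibered and has global product structure. In this case $H_g=(h^{cs}_g,h^{cu}_g)$.
\end{prop}

\begin{proof}
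Suppose that $g$ has the three properties, and let $h$ be the first coordinate of $H_g$. By equivariance, $H_g$ is uniformly continuous and $\dist(H_g,p)$ is bounded. The bound gives $(M_1)$. Uniform continuity implies that $H_g$ sends stable and unstable leaves into stable and unstable sets. So $h$ is constant on stable and center leaves, hence on center-stable leaves. If two points of an unstable leaf have the same value of $h$, their images under $H_g$ share a stable set and an unstable set, so they coincide. The two points then lie in one center leaf, and they are equal by global product structure. This is $(M_2)$. Global product structure now shows that the fibers of $h$ are exactly the center-stable leaves, which is $(M_3)$. The $cu$ case is symmetric.

Conversely, let $\tg$ be marked, and put $h=h^{cs}_g$ and $H=(h^{cs}_g,h^{cu}_g)$. By Lemma \ref{l.unique}, $H$ is a continuous equivariant semiconjugacy from $\tg$ to $F$.

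We first show that $h$ maps each leaf $\tW^u_g(x)$ onto $Y^{cs}$. Given $L\in Y^{cs}$, the point $b=(L,h^{cu}_g(x))$ lies in the unstable set of $H(x)$. Choose $\gamma_n\in\Gamma$ such that $x_n=\gamma_n\tg^{-n}(x)$ converges to a point $z$ along a subsequence. Since
\[
\dist(\gamma_nF^{-n}b,H(x_n))=\dist(F^{-n}b,F^{-n}H(x))\to0,
\]
the leaves $L_n=\gamma_n\tf^{-n}(L)$ converge to $h(z)$ along this subsequence. By $(M_2)$ and invariance of domain, $h$ is open on $\tW^u_g(z)$, so there are $z_n\to z$ with $h(z_n)=L_n$. For large $n$ the leaf $\tW^{cs}_g(z_n)$ meets $\tW^u_g(x_n)$. Applying $\tg^n\gamma_n^{-1}$, we get $L\in h(\tW^u_g(x))$.

Thus each fiber of $h$ meets each unstable leaf exactly once. The unstable saturations of the leaves in one fiber are then disjoint open sets that cover $\tM$. By connectedness, the fiber is a single leaf. With the symmetric statement, this gives global product structure.

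Finally, a fiber of $H$ is the intersection of a center-stable leaf $Z$ with a center-unstable leaf. It is a union of center leaves, and it meets each stable leaf in $Z$ exactly once. The stable saturations of these center leaves are disjoint open subsets of $Z$ that cover $Z$, so there is only one of them.
\end{proof}

\section{Leaf conjugacy and proof of Theorem \ref{t.B} (Theorem \ref{B})}\label{s.lc}

\begin{prop}\label{p.lc}
Let $\tg$ be marked. For every $\tg'\in\cP$ close enough to $\tg$, there is a $\Gamma$-equivariant homeomorphism $\psi$ of $\tM$ with $H_g\circ\psi=H_{g'}$.
\end{prop}

\begin{proof}
We apply Section \ref{s.oc} with $\tg_0=\tg$, and also to the inverses. Using the splitting of $g$, let $\cC=\{v:\|v^s\|+\|v^u\|\le\|v^c\|\}$. The inequalities $\|v^u\|\le\frac14\|v^{cs}\|$ and $\|v^s\|\le\frac14\|v^{cu}\|$ together imply $v\in\cC$. So by Lemma \ref{l.flat} there is $\rho_0>0$ such that, for all $\tg'$ near $\tg$ (including $\tg$),
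\begin{equation}\label{e.center}
H_{g'}(y)=H_{g'}(z)\ \text{ and }\ d(y,z)\le\rho_0\quad\Longrightarrow\quad\exp_y^{-1}z\in\cC .
\end{equation}

Choose a smooth bundle $E\subset TM$ so close to $E^s_g\oplus E^u_g$ that it meets $\cC$ only in the zero section. Let $D(x)=\{\exp_xv:v\in E(x),\ \|v\|\le\rho\}$. If distinct points $y,z$ lie in one such disc, or if $D(y)\cap D(z)\neq\emptyset$, then $\exp_y^{-1}z$ makes an angle $O(\rho)$ with $E$. Both facts follow from the mean value theorem: for a local frame $(e_i)$ of $E$, the partial derivatives of $(y,t)\mapsto\exp_y(\sum t_ie_i(y))$ are $\mathrm{Id}+O(\rho)$ in $y$ and $e_i(y)+O(\rho)$ in $t_i$. Fix $\rho\le\rho_0/2$ so small that these chords lie outside $\cC$. Then \eqref{e.center} gives:
\begin{enumerate}
\item[(i)] $H_g$ is injective on each disc $D(x)$;
\item[(ii)] if $D(y)\cap D(z)\neq\emptyset$ and $H_{g'}(y)=H_{g'}(z)$, then $y=z$.
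\end{enumerate}

By transversality there is $\delta>0$ such that, whenever $x_1,x_2\in B(x,\delta)$, the leaves $\tW^{cs}_g(x_1)$ and $\tW^{cu}_g(x_2)$ share a center plaque that crosses $D(x)$. If $\tg'$ is close to $\tg$, then \eqref{e.close} and its twin provide such points with $h^{cs}_g(x_1)=h^{cs}_{g'}(x)$ and $h^{cu}_g(x_2)=h^{cu}_{g'}(x)$. So there is $\psi(x)\in D(x)$ with $H_g(\psi(x))=H_{g'}(x)$, and it is unique by (i). Uniqueness makes $\psi$ equivariant and continuous, and (ii) makes it injective. It induces an injective continuous self-map of the closed connected manifold $M$. This map is a homeomorphism by invariance of domain, and hence so is $\psi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.B} and \ref{B}]
The existence of an equivariant homeomorphism $\psi$ with $H_g\circ\psi=H_{g'}$ is an equivalence relation on marked lifts. Its classes are open by Proposition \ref{p.lc}. Two maps $g,g'$ in one component of $\PH^0_f(M)$ have lifts joined by a path of marked lifts, so these lifts are equivalent. (For Theorem \ref{B}, start the path at $\tf$.) By Proposition \ref{p.cf}, the resulting $\psi$ carries the leaves of $\tW^c_{g'}$ onto those of $\tW^c_g$. Moreover
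\[
H_g\circ\psi\circ\tg'=F\circ H_{g'}=H_g\circ\tg\circ\psi ,
\]
so $\psi(\tg'(x))$ and $\tg(\psi(x))$ always lie in the same center leaf. Therefore $\psi$ descends to a leaf conjugacy between $g'$ and $g$.
\end{proof}

\end{document}
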